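\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tight and Robust Inapproximability of Cheap Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{cheap talk}, an informed \emph{sender} sends a costless message to a \emph{receiver}, and neither player can commit. Babichenko, Talgam-Cohen, Xu and Zabarnyi proved that, with utilities in $[0,1]$, approximating the sender-optimal equilibrium within an additive $1/113792$ is NP-hard. They asked for the tight constant, and for the complexity of the problem when approximate equilibria are allowed.

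We show that every constant below $1$ is hard, and we determine how much regret the sender must be allowed before this hardness disappears. If some equilibrium gives her utility $c$, then the linear program for Bayesian persuasion gives her at least $c$ with regret at most $1-c$. We prove that for all $c,\eta\in(0,1)$ it is NP-hard to give her more than $\eta$ with regret at most $(1-\eta)(1-c)$, even if the receiver is allowed a regret of order $\eta^3$. The receiver's utility and the social welfare are also inapproximable within every non-trivial constant. Finally, for exact equilibria in games with four actions, it is NP-hard to distinguish a sender's value of zero from a value arbitrarily close to one.
\end{abstract}

\section{Introduction}
\label{sec:intro}
How much of the value of strategic communication can an efficient algorithm recover? The answer depends on commitment. In \emph{Bayesian persuasion}~\cite{KG}, the sender commits to a signaling policy, and her optimal policy solves a linear program (see~\cite{DX}). In \emph{cheap talk}~\cite{CS}, she must be willing to send each message after she has seen the state. An equilibrium without information transmission always exists, so the computational task is to find a good equilibrium.

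Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ} began the systematic study of this task. Their main theorem states that computing an equilibrium whose sender's utility is within $1/113792$ of the optimum is NP-hard, and we know of no published improvement. The theorem leaves room for two kinds of useful algorithm. One would lose a moderate constant in utility. The other would return a profile in which the players only approximately best respond. Both possibilities are raised in~\cite{BTXZ}. \emph{This paper rules out both, even in combination, and gives the optimal bounds on the loss in utility and on the sender's incentives.}

\subsection{Our Model and Results}
\label{sub:results}
We consider finite games given by their utility tables, with all utilities in $[0,1]$. Let $\OPT$ be the sender's utility in her best equilibrium. A player's \emph{regret} in a strategy profile is the expected gain from switching to a best response. A \emph{$\delta$-equilibrium} is a profile in which both regrets are at most $\delta$.

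There is a simple benchmark. If $\OPT\ge c$, then the Bayesian persuasion solution gives the sender at least $c$. The receiver has no regret in it, and the sender's regret is at most $1-c$, merely because she cannot get more than $1$. Our main result (Theorem~\ref{thm:main}) says that this trivial bound on her regret cannot be improved. For all $c,\eta\in(0,1)$, it is NP-hard to distinguish games with $\OPT\ge c$ from games in which every profile with
\[
\text{sender's regret}\le(1-\eta)(1-c)\qquad\text{and}\qquad\text{receiver's regret}\le(\eta/100)^3
\]
gives the sender at most $\eta$. Thus the optimum can be matched when the sender's tolerance is $1-c$, and no constant fraction of it can be guaranteed when her tolerance is any smaller constant and the receiver best responds. This has the following consequences.
\begin{enumerate}
\item The tight additive inapproximability constant is $1$, and no constant multiplicative approximation is possible (Corollary~\ref{cor:constant}). This holds even if the sender's utility is arbitrarily close to a state-independent one.
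\item Suppose that $\OPT\ge1-\eps$. An $\eps$-equilibrium of value $1-\eps$ can be found in polynomial time. Finding a $(1-o(1))\eps$-equilibrium of value more than $o(1)$ is NP-hard, where $o(1)$ denotes a quantity of order $\eps^{1/3}$ (Corollary~\ref{cor:threshold}).
\item It is NP-hard to distinguish games with an equilibrium giving both players nearly $1$ from games in which every approximate equilibrium gives both nearly $0$ (Theorem~\ref{thm:receiver}). This settles the approximability of the receiver's utility, also left open in~\cite{BTXZ}.
\end{enumerate}

These results need an unbounded number of actions, since with boundedly many actions a near-optimal approximate equilibrium can be found efficiently (Proposition~\ref{pro:grid}). For exact equilibria we obtain an even larger gap with only four actions: it is NP-hard to distinguish $\OPT=0$ from $\OPT\ge1-\eps$ (Theorem~\ref{thm:four}).

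\subsection{Our Techniques}
\label{sub:techniques}
The main reduction is from Label Cover. The sender gets $c$ from any \emph{main} action, and a bonus of $1-c$ from any action that \emph{tempts} the realized state. Each signal selects a label for one vertex, and the label determines which states it tempts. Consistent labels tempt the same few states, and the signals can absorb them. Inconsistent labels tempt almost every state. The receiver does not tolerate that many tempted states, so almost all of them forgo the bonus, and the regret is almost $1-c$.

The difficulty is that the receiver may randomize, which weakens the temptation in two ways.
\begin{enumerate}
\item He may mix many labels after one signal. To prevent this, a state carries one random bit for each label, and selecting a label means revealing its bit and little else.
\item He may mix a main action with an action that tempts nobody. This would scale the sender's utility and her regret down together. To prevent this, we surround each main action with \emph{guards}, which tempt the same states but do not pay $c$. Wherever a main action is nearly optimal, only its own guards compete with it.
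\end{enumerate}
The idea of confining posteriors to designated \emph{pools} by auxiliary actions comes from~\cite{BTXZ}. Our guards add margins that do not depend on the size of the instance, and they keep the temptation at full strength. The four-action result uses a separate, geometric reduction.

\subsection{Related Literature}
\label{sub:related}
\textbf{Complexity of cheap talk.} The closest work is~\cite{BTXZ}. It also proves that exact optimization for the receiver is NP-hard, and gives algorithms for two actions and for a constant number of states. As noted there, the problem is tractable for state-independent sender's utilities, by the characterization of Lipnowski and Ravid~\cite{LR}. Hardness results in other communication models include those of Rubinstein~\cite{Rub} on dishonest signaling in zero-sum games, Yang and Zhang~\cite{YZ} on persuading an approximately rational receiver, and Geffner~\cite{Gef} on payment commitments.

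\medskip\noindent\textbf{Optimal Nash equilibria.} In bimatrix games the best exact equilibrium is inapproximable~\cite{ConS}. However, for constant $\delta$ a $\delta$-equilibrium with nearly the same utilities can be found in quasi-polynomial time~\cite{LMM}, and lower bounds such as~\cite{ABC} rest on assumptions stronger than $\mathrm{P}\ne\mathrm{NP}$. Theorem~\ref{thm:main} shows that cheap talk has no such algorithm unless all of NP does.

\medskip\noindent\textbf{Tools.} Lemma~\ref{lem:cover} is a version of the standard argument for the minimization form of Label Cover~\cite{ABSS,Kor}. In the four-action reduction, the use of primes follows the classical hardness proof for Subset Product (see~\cite{GJ}), and the receiver's utility is a weighted sum of the sender's incentive constraints, as in Myerson's virtual utilities~\cite{Mye}. Lahr and Niemeyer~\cite{LN} show that extreme menus of lotteries become geometrically rich once there are four alternatives. We do not use their results.

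\subsection{Paper Organization}
\label{sub:organization}
Section~\ref{sec:model} defines the model. Section~\ref{sec:hard} proves the main theorem and its extension to the receiver, and states the four-action result, whose proof is in Appendix~\ref{app:four}. Section~\ref{sec:tractable} gives the matching algorithms. Section~\ref{sec:discussion} discusses partial commitment and what remains open.

\section{The Model}
\label{sec:model}
\paragraph{Games.} A game consists of a finite set of states $\Omega$, a full-support prior $\mu$, a finite set of actions $A$, and utilities $u_S,u_R:\Omega\times A\to[0,1]$ for the sender (she) and the receiver (he). All numbers are rational and listed explicitly. Utilities are extended to distributions over states and actions by taking expectations.

\paragraph{Strategies and beliefs.} A \emph{profile} $(\pi,x)$ consists of a finite set of signals $\Sigma$, a signaling policy $\pi:\Omega\to\Delta(\Sigma)$, and a lottery $x^\sigma\in\Delta(A)$ for each $\sigma\in\Sigma$. The sender observes $\omega\sim\mu$ and sends $\sigma$ with probability $\pi(\sigma\mid\omega)$. The receiver then draws an action from $x^\sigma$. We write $\P(\sigma)$ for the probability of $\sigma$, $p_\sigma$ for the posterior after $\sigma$, and $U_S,U_R$ for the expected utilities.

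We discard signals with $\P(\sigma)=0$. As in~\cite{BTXZ}, the receiver can treat such a signal like one that is used, so it creates no deviation.

\paragraph{Equilibrium.} The players' regrets are
\[
\reg_S=\sum_{\omega}\mu(\omega)\max_{\sigma\in\Sigma}u_S(\omega,x^\sigma)-U_S,
\qquad
\reg_R=\sum_{\sigma}\P(\sigma)\max_{a\in A}u_R(p_\sigma,a)-U_R .
\]
\begin{definition}
A profile is a \emph{$\delta$-equilibrium} if $\reg_S\le\delta$ and $\reg_R\le\delta$. An \emph{equilibrium} is a $0$-equilibrium, and $\OPT$ is the largest $U_S$ in an equilibrium.
\end{definition}
For $\delta=0$ this is the cheap talk equilibrium of~\cite{BTXZ}. For $\delta>0$ it constrains only average regrets. Our lower bounds therefore apply also to stricter notions, which bound the regret in every state and after every signal.

\section{The Hardness of Approximate Cheap Talk}
\label{sec:hard}
All constants in the statements below are rational. The main result is the following.

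\begin{theorem}\label{thm:main}
For all constants $c,\eta\in(0,1)$, it is NP-hard to distinguish between the following two cases.
\begin{description}
\item[\textnormal{(Yes)}] $\OPT\ge c$.
\item[\textnormal{(No)}] Every profile with $\reg_S\le(1-\eta)(1-c)$ and $\reg_R\le(\eta/100)^3$ has $U_S\le\eta$.
\end{description}
This holds for games with a uniform prior in which $u_S$ differs by at most $1-c$ from a function of the action alone.
\end{theorem}

The theorem is of interest when $\eta<c$. Regrets and utilities can be evaluated in polynomial time, so it is also NP-hard to find, in a Yes instance, a profile with these regrets and $U_S>\eta$. By Proposition~\ref{pro:lp}, the factor $1-\eta$ cannot be replaced by $1$, for any $c$. Taking $c=1-\eps$ and $\eta=\eps$ gives the tight constant.

\begin{corollary}\label{cor:constant}
For every $\eps\in(0,1/2)$, it is NP-hard to distinguish $\OPT\ge1-\eps$ from $\OPT\le\eps$, even if $u_S$ is within $\eps$ of a state-independent utility. Hence approximating the sender-optimal equilibrium is NP-hard for every additive constant below $1$ and every positive multiplicative constant.
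\end{corollary}

The receiver's tolerance in Theorem~\ref{thm:main} does not depend on $c$. When $c$ is close to $1$, we can therefore give both players the same tolerance.

\begin{corollary}\label{cor:threshold}
Let $\eta\in(0,1/2)$ and $0<\eps\le(\eta/100)^3$. Given a game with $\OPT\ge1-\eps$, it is NP-hard to find a $(1-\eta)\eps$-equilibrium with $U_S>\eta$. An $\eps$-equilibrium with $U_S\ge1-\eps$ can be found in polynomial time.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A \emph{Label Cover} instance consists of a biregular bipartite graph $(I,V,E)$, finite alphabets $\Lambda$ and $\Gamma$, and a map $f_e:\Lambda\to\Gamma$ for each edge $e$. A labeling $\alpha:I\to\Lambda$, $\beta:V\to\Gamma$ satisfies the edge $e=(i,v)$ if $f_e(\alpha_i)=\beta_v$. The \emph{value} of the instance is the largest fraction of edges that a labeling satisfies. We use the following standard consequence of the PCP theorem~\cite{AS,ALMSS} and parallel repetition~\cite{Raz}; for biregularity, see~\cite{Fei}.

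\begin{theorem}[Hardness of Label Cover]\label{thm:lc}
For every $\rho>0$ there are alphabets $\Lambda,\Gamma$ for which it is NP-hard to distinguish instances of value $1$ from instances of value at most $\rho$.
\end{theorem}

Set $\kappa=\eta/50$ and $\rho=\kappa^4/8$. The theorem follows from Theorem~\ref{thm:lc} and the next proposition.

\begin{proposition}\label{pro:reduction}
A Label Cover instance over fixed alphabets can be transformed in polynomial time into a game of the form stated in Theorem~\ref{thm:main}, such that value $1$ implies (Yes) and value at most $\rho$ implies (No).
\end{proposition}
We prove it in the next subsection.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:reduction}: A Reduction from Label Cover}
\label{sub:reduction}

\subsubsection*{Step 1: Constructing the Game}
By adding unused labels, we may assume that $|\Gamma|\ge1/\kappa$. Let $K=\lfloor\kappa|\Gamma|\rfloor$. This is a constant, and $\kappa|\Gamma|/2\le K\le\kappa|\Gamma|$. For $i\in I$ and $\alpha\in\Lambda$, define
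\[
C(i,\alpha)=\{(v,f_e(\alpha)) : e=(i,v)\in E\}\subseteq V\times\Gamma .
\]

\noindent\textbf{States and prior.} A state is a triple $\omega=(i,\xi,\tau)$, consisting of a \emph{group} $i\in I$, \emph{bits} $\xi\in\{0,1\}^\Lambda$, and a \emph{tag} $\tau\in(V\times\Gamma)^K$. The prior is uniform. A tag \emph{hits} a subset of $V\times\Gamma$ if one of its $K$ coordinates lies in that subset.

\medskip\noindent\textbf{Pools.} A \emph{pool} is a triple $\ell=(i,\alpha,b)\in I\times\Lambda\times\{0,1\}$. It \emph{tempts} the states whose tag hits $C(i,\alpha)$, whatever their group. A state \emph{fits} $\ell$ if its group is $i$, its bit $\xi_\alpha$ equals $b$, and $\ell$ does not tempt it. Let $s_\ell(\omega)\in\{0,1\}$ indicate that $\omega$ fits $\ell$.

\medskip\noindent\textbf{Actions and receiver's utility.} There is an \emph{outside action} $\bot$. Each pool $\ell$ has a \emph{main action} $a_\ell$, and a \emph{guard} $a_{\ell,\ell'}$ for every pool $\ell'$, including $\ell'=\ell$. We say that these actions \emph{belong to} $\ell$. Define
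\begin{align*}
w(\omega,\bot)&=1-4\kappa, &
w(\omega,a_{\ell,\ell})&=\tfrac12\bigl(1+s_\ell(\omega)-\kappa\bigr),\\
w(\omega,a_\ell)&=s_\ell(\omega), &
w(\omega,a_{\ell,\ell'})&=s_\ell(\omega)+6\kappa\bigl(s_{\ell'}(\omega)-\tfrac23\bigr)\quad(\ell'\ne\ell).
\end{align*}
These values lie in $[-4\kappa,1+2\kappa]$. We set $u_R=(w+\frac12)/2\in[0,1]$.

\medskip\noindent\textbf{Sender's utility.} An action \emph{tempts} $\omega$ if it belongs to a pool that tempts $\omega$. We set
\[
u_S(\omega,a)=c\cdot\one[a\text{ is a main action}]+(1-c)\cdot\one[a\text{ tempts }\omega].
\]
The first term is state-independent. The game has polynomial size, because $K$, $\Lambda$ and $\Gamma$ are fixed.

\medskip
We need two facts about the receiver's preferences. At a posterior $p$, let $y_\ell$ be the probability that the state fits $\ell$, and let the \emph{gap} of an action $a$ be $\max_{a'}w(p,a')-w(p,a)$.

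\begin{lemma}\label{lem:guards}
Fix a posterior $p$ and a pool $\ell$.
\begin{enumerate}
\item[(a)] If $y_\ell\ge1-\kappa$ and $y_{\ell'}\le2/3$ for all $\ell'\ne\ell$, then $a_\ell$ is a best response.
\item[(b)] If $a_\ell$ has gap at most $\kappa$, then $y_\ell\ge1-3\kappa$, and every action that does not belong to $\ell$ has gap at least $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y_{\ell'}\le5/6$, then every action belonging to $\ell'$ yields at most $\max\{11/12,\ 5/6+2\kappa\}$. This is at most $1-4\kappa$, since $\kappa\le1/50$. Therefore,
\begin{equation}\label{eq:foreign}
y_{\ell'}\le5/6\text{ for all }\ell'\ne\ell\quad\Longrightarrow\quad w(p,a)\le1-4\kappa\text{ for all $a$ not belonging to $\ell$}.
\end{equation}
The advantages of the guards of $\ell$ over its main action are
\begin{equation}\label{eq:own}
w(p,a_{\ell,\ell})-w(p,a_\ell)=\tfrac12(1-y_\ell-\kappa),\qquad
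w(p,a_{\ell,\ell'})-w(p,a_\ell)=6\kappa\bigl(y_{\ell'}-\tfrac23\bigr).
\end{equation}
In case (a), the quantities in~\eqref{eq:own} are non-positive, and $w(p,a_\ell)\ge1-\kappa$ exceeds the bound in~\eqref{eq:foreign}. In case (b), the quantities in~\eqref{eq:own} are at most $\kappa$. This gives $y_\ell\ge1-3\kappa$ and $y_{\ell'}\le5/6$ for all $\ell'\ne\ell$. The claim now follows from~\eqref{eq:foreign} and $w(p,a_\ell)=y_\ell$.
\end{proof}

\subsubsection*{Step 2: Upper-Bounding the Sender's Utility in No Instances}
Suppose that the Label Cover instance has value at most $\rho$. We first show that labels for even a small set of groups tempt almost all states.

\begin{lemma}\label{lem:cover}
Let $J\subseteq I$ with $|J|\ge\kappa|I|/2$, and let $\alpha_i\in\Lambda$ for $i\in J$. Then at least a $1-\kappa$ fraction of the tags hit $C=\bigcup_{i\in J}C(i,\alpha_i)$.
\end{lemma}

\begin{proof}
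For $v\in V$, let $L_v=\{\beta:(v,\beta)\in C\}$, and let $\nu_v$ be the fraction of the edges at $v$ whose other end is in $J$. Expectations are over a uniform $v$. By biregularity, $\E[\nu_v]=|J|/|I|\ge\kappa/2$.

Label each $i\in J$ by $\alpha_i$, each $v$ with $L_v\ne\emptyset$ by a uniformly random element of $L_v$, and the other vertices arbitrarily. An edge between $J$ and $v$ is satisfied with probability $1/|L_v|$. Hence $\E[\nu_v/|L_v|]\le\rho$, where $0/0=0$. By the Cauchy--Schwarz inequality,
\[
\kappa^2/4\le\bigl(\E[\sqrt{\nu_v}]\bigr)^2\le\E\bigl[\nu_v/|L_v|\bigr]\cdot\E\bigl[|L_v|\bigr]\le\rho\,\E\bigl[|L_v|\bigr].
\]
Thus $\E[|L_v|]\ge2/\kappa^2$, and $C$ has density at least $2/(\kappa^2|\Gamma|)$ in $V\times\Gamma$. A uniform tag misses $C$ with probability at most $\exp(-2K/(\kappa^2|\Gamma|))\le e^{-1/\kappa}\le\kappa$.
\end{proof}

Now fix a profile with $\reg_R\le(\eta/100)^3$ and $U_S>\eta$. We must show that $\reg_S>(1-\eta)(1-c)$. Let $r_\sigma$ be the expected gap, at $p_\sigma$, of an action drawn from $x^\sigma$. Then
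\begin{equation}\label{eq:gap}
\sum_\sigma\P(\sigma)r_\sigma=2\,\reg_R\le\kappa^3 .
\end{equation}
Let $q_\sigma$ be the probability that $x^\sigma$ assigns to main actions. Let $\bar q=\sum_\sigma\P(\sigma)q_\sigma$ and $q^*=\max_\sigma q_\sigma$. Let $T$ be the probability that the action played tempts the realized state. By definition,
\begin{equation}\label{eq:US}
U_S=c\,\bar q+(1-c)T .
\end{equation}

\noindent\textbf{The bonus is rarely collected.} A state does not fit a pool that tempts it, so $w(\omega,a)\le1/2$ whenever $a$ tempts $\omega$. The expectation of $w$ is therefore at most $1+2\kappa-T/2$. Since $\bot$ is always available, \eqref{eq:gap} shows that this expectation is at least $1-4\kappa-\kappa^3$. Hence
\begin{equation}\label{eq:T}
T\le12\kappa+2\kappa^3\le13\kappa .
\end{equation}
Together with~\eqref{eq:US} and $U_S>\eta=50\kappa$, this gives $\bar q>\eta$.

\medskip\noindent\textbf{Extracting labels.} Let $t$ be the largest of the numbers $q_\sigma$ for which the signals with $q_\sigma\ge t$ have total probability at least $2\kappa$. The signals with $q_\sigma>t$ have total probability less than $2\kappa$. Since $t\le q^*$, we get
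\begin{equation}\label{eq:quantile}
\bar q\le(1-2\kappa)\,t+2\kappa\,q^* .
\end{equation}
In particular, $t\ge\bar q-2\kappa>\kappa$.

Call a signal \emph{selected} if $q_\sigma\ge t$ and $r_\sigma\le\kappa^2$. By~\eqref{eq:gap} and Markov's inequality, the signals with $r_\sigma>\kappa^2$ have total probability at most $\kappa$. So the selected signals have total probability at least $\kappa$.

Let $\sigma$ be selected. Some main action $a_{\ell(\sigma)}$ has gap at most $r_\sigma/q_\sigma\le\kappa$ at $p_\sigma$. Lemma~\ref{lem:guards}(b) has two consequences:
\begin{itemize}
\item The lottery $x^\sigma$ puts probability at most $r_\sigma/\kappa\le\kappa$ on actions that do not belong to $\ell(\sigma)$.
\item Given $\sigma$, the state has the same group as $\ell(\sigma)$ with probability at least $1-3\kappa\ge1/2$.
\end{itemize}
Let $J$ be the set of groups of the pools $\ell(\sigma)$, over all selected $\sigma$. By the second point, the state's group lies in $J$ with probability at least $\kappa/2$. That is, $|J|\ge\kappa|I|/2$. For each $i\in J$, fix a selected signal $\sigma_i$ whose pool has group $i$, and write this pool as $(i,\alpha_i,b_i)$.

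\medskip\noindent\textbf{Two deviations.} In the first deviation, a state whose tag hits $C(i,\alpha_i)$ for some $i\in J$ sends such a $\sigma_i$. Every other state sends an arbitrary selected signal. Each state then gets a main action with probability at least $t$. By Lemma~\ref{lem:cover} and the first point above, the sender gets at least
\[
c\,t+(1-c)(1-\kappa)^2 .
\]
In the second deviation, every state sends a signal with $q_\sigma=q^*$, and she gets at least $c\,q^*$.

A best response yields at least the average of these two bounds with weights $1-2\kappa$ and $2\kappa$. By~\eqref{eq:quantile},
\[
U_S+\reg_S\ge c\,\bar q+(1-c)(1-2\kappa)(1-\kappa)^2\ge c\,\bar q+(1-c)(1-4\kappa).
\]
Subtracting~\eqref{eq:US} and using~\eqref{eq:T}, we obtain $\reg_S\ge(1-c)(1-17\kappa)>(1-\eta)(1-c)$. This proves (No).

\subsubsection*{Step 3: Constructing an Equilibrium in Yes Instances}
Suppose that the labeling $(\alpha,\beta)$ satisfies all edges. Then
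\[
\bigcup_{i\in I}C(i,\alpha_i)=C^*:=\{(v,\beta_v):v\in V\}.
\]
Let $\theta$ be the fraction of tags that hit $C^*$. Then $\theta\le K/|\Gamma|\le\kappa$. The signals are the $2|I|$ pools $(i,\alpha_i,b)$, and the receiver answers the signal $\ell$ with $a_\ell$. In the state $(i,\xi,\tau)$, the sender acts as follows.
\begin{itemize}
\item If $\tau$ does not hit $C^*$, she sends $(i,\alpha_i,\xi_{\alpha_i})$.
\item Otherwise, let $(v,\beta_v)$ be the first coordinate of $\tau$ in $C^*$. She draws a uniform edge $(i',v)$ at $v$ and a uniform bit $b$, and sends $(i',\alpha_{i'},b)$.
\end{itemize}
In the first case every signal gives her exactly $c$. In the second case her signal tempts the state, so she gets $1$. Thus she best responds, and $U_S\ge c$.

Conditional on the first case, the signal is uniform. Conditional on the second case, $v$ is uniform, so by biregularity the signal is again uniform. Hence, given any signal $\ell$, the first case has probability $1-\theta$. In that case the state fits $\ell$. It fits any other given pool with probability at most $1/2$, because its remaining bits are uniform. Therefore $y_\ell\ge1-\kappa$, and $y_{\ell'}\le1/2+\theta\le2/3$ for $\ell'\ne\ell$. By Lemma~\ref{lem:guards}(a), the receiver best responds. This proves (Yes) and completes the proof of Proposition~\ref{pro:reduction}.\qed

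\subsection{Extension to the Receiver and to Welfare}
\label{sub:receiver}
We now add states in which the sender is willing to inform the receiver only if main actions are played.

\begin{theorem}\label{thm:receiver}
For every $\eta\in(0,1/2)$ there is $\delta=\Omega(\eta^7)$ for which it is NP-hard to distinguish between the following two cases: some equilibrium has $U_S,U_R\ge1-\eta$; or every $\delta$-equilibrium has $U_S,U_R\le\eta$.
\end{theorem}

\begin{proof}
Let $\eps=\eta/3$, $k=\lceil1/\eps\rceil$, $\eta_0=\eps^2/6$ and $\delta=\eps(\eta_0/100)^3$. Let $G$ be the game of Proposition~\ref{pro:reduction} with parameters $c=1/2$ and $\eta_0$.

An action in the new game is a pair $(j',a)$, where $j'\in\{1,\dots,k\}$ is a \emph{guess} and $a$ is an action of $G$. With probability $\eps$ the state is drawn from $G$, and both utilities are those of $G$, regardless of the guess. Otherwise the state is a uniform $j\in\{1,\dots,k\}$. In state $j$ the receiver gets $\one[j'=j]$. The sender gets $1$ if $j'=j$ and $a$ is a main action, $\eps$ if $j'\ne j$, and $0$ otherwise.

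In a Yes instance, take the equilibrium of Step~3 with arbitrary guesses, and let $a^*$ be a main action that it uses. Each new state $j$ sends a signal of its own, which the receiver answers with $(j,a^*)$. Both players get $1$ in the new states, and the old states have no new options. This is an equilibrium with $U_S,U_R\ge1-\eps$.

In a No instance, consider a $\delta$-equilibrium. Condition on the old states and ignore the guesses. This gives a profile of $G$ with both regrets at most $\delta/\eps$, since the receiver can change $a$ without changing $j'$. By (No), the sender's conditional utility in the old states is at most $\eta_0$.

Let $q^*$ be the largest probability of a main action after any signal of the new game. The old states can get $q^*/2$ by sending that signal. So $q^*\le2(\eta_0+\delta/\eps)\le4\eta_0$.

Let $P$ be the probability of a correct guess, conditional on a new state. The sender's conditional utility in the new states is at most $q^*+\eps(1-P)$. By sending one fixed signal in all of them she would get at least $\eps(1-1/k)$. Her conditional regret is at most $\delta/(1-\eps)\le2\delta$, so
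\[
P\le\frac1k+\frac{q^*+2\delta}{\eps}\le\eps+\frac{6\eta_0}{\eps}=2\eps .
\]
Hence $U_R\le\eps+P\le\eta$ and $U_S\le2\eps+q^*\le\eta$.
\end{proof}

The same gap holds for every convex combination of $U_S$ and $U_R$, and in particular for the normalized social welfare.

\subsection{Exact Equilibria with Four Actions}
\label{sub:four}
For exact equilibria, the sender's value in No instances can be brought down to zero.

\begin{theorem}\label{thm:four}
For every $\eps\in(0,1)$, it is NP-hard to distinguish $\OPT\ge1-\eps$ from $\OPT=0$ in games with four actions. The reduction takes time polynomial in the bit length of $\eps$.
\end{theorem}

Thus no multiplicative guarantee is possible unless $\mathrm{P}=\mathrm{NP}$, even one that deteriorates with the size of the game. The gap cannot be widened to $1$ versus $0$, since Proposition~\ref{pro:lp} finds an optimal equilibrium whenever $\OPT=1$.

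The proof, in Appendix~\ref{app:four}, does not use the PCP theorem. It represents lotteries by lines in the plane. Any equilibrium of positive value must form a convex chain of lines through prescribed points, in which consecutive lines meet at one of two prescribed positions. Choosing these positions so that the chain closes encodes an exact cover.

\section{Tractable Cases}
\label{sec:tractable}
The two elementary algorithms in this section show that Theorem~\ref{thm:main} cannot be extended in several directions.

\subsection{Larger Tolerances}
The first part of the next proposition is the standard persuasion program.

\begin{proposition}\label{pro:lp}
The following can be computed in polynomial time:
\begin{enumerate}
\item[(a)] a profile with $U_S\ge\OPT$, $\reg_S\le1-\OPT$ and $\reg_R=0$;
\item[(b)] for any $\delta_S,\delta_R\in(0,1)$, a profile with $U_S\ge\delta_S\delta_R\OPT$, $\reg_S\le\delta_S$ and $\reg_R\le\delta_R$.
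\end{enumerate}
\end{proposition}

\begin{proof}
(a) Use actions as signals, and let the receiver play the action he is sent. Maximize $U_S$ over $\pi$, subject to
\[
\sum_\omega\mu(\omega)\pi(a\mid\omega)\bigl(u_R(\omega,a)-u_R(\omega,a')\bigr)\ge0\qquad\text{for all }a,a'\in A .
\]
This is a linear program, and its constraints say that $\reg_R=0$. The conditional distribution of actions given states in any equilibrium is feasible, so $U_S\ge\OPT$. Finally, $\reg_S\le1-U_S$.

(b) Let $a_0$ be a best response to the prior. With probability $\delta_R$, independently of the state, the sender follows the policy from (a). Otherwise she sends a blank signal, which is answered with $a_0$. After the signal $a$, the receiver plays $a$ with probability $\delta_S$ and $a_0$ otherwise. He best responds to the blank signal, so $\reg_R\le\delta_R$. All his lotteries put probability at least $1-\delta_S$ on $a_0$, so $\reg_S\le\delta_S$. The bound on $U_S$ follows because utilities are non-negative.
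\end{proof}

Part (a) shows that the sender's tolerance in Theorem~\ref{thm:main} is optimal for every $c$. Part (b) shows that, for fixed $c$, the receiver's tolerance there must be $O(\eta)$.

\subsection{A Constant Number of Actions}
\begin{proposition}\label{pro:grid}
Fix the number of actions $m$ and a constant $\delta>0$. A profile with $U_S\ge\OPT-\delta$, $\reg_S\le\delta$ and $\reg_R=0$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
Let $D=\lceil2m/\delta\rceil$. There are constantly many lotteries whose probabilities are multiples of $1/D$. For every non-empty set $M$ of such lotteries, use the elements of $M$ as signals, each answered with itself. Maximize $U_S$ over $\pi$ under two constraints: each state sends only signals within $\delta$ of its best one in $M$, and $\reg_R=0$. This is a linear program. Output the best solution found.

To bound its value, take an optimal equilibrium and round each lottery to the grid, without enlarging its support and changing each probability by at most $1/D$. The receiver still best responds, and each $u_S(\omega,x^\sigma)$ changes by at most $\delta/2$. Merging signals with the same rounded lottery preserves the receiver's best responses. The result is feasible for one of the programs and has value at least $\OPT-\delta/2$.
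\end{proof}

So Theorem~\ref{thm:main} requires an unbounded number of actions, and Theorem~\ref{thm:four} does not extend to a constant tolerance.

\section{Discussion}
\label{sec:discussion}
\paragraph{Partial commitment.} Models between cheap talk and persuasion are proposed as a further direction in~\cite{BTXZ}. In the model of Lipnowski, Ravid and Shishkin~\cite{LRS}, the signal is drawn from an announced policy with probability $\chi$. Otherwise the sender chooses it freely, and the receiver cannot tell which case occurred. Any equilibrium of this model induces a profile with $\reg_R=0$ and $\reg_S\le\chi$. Conversely, any cheap talk equilibrium remains an equilibrium when its policy is the announced one. Applying Theorem~\ref{thm:main} with $c<1-\chi$ and small $\eta$ shows that, for every fixed $\chi<1$, approximating the sender's best equilibrium utility within any constant factor is NP-hard. At $\chi=1$ the problem is a linear program.

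\paragraph{The receiver's tolerance.} Our bounds are tight in the sender's utility and in her tolerance, but we do not determine the exact dependence on the receiver's tolerance. For fixed $c$, the largest tolerance for which Theorem~\ref{thm:main} holds lies between orders $\eta^3$ and $\eta$. Likewise, when both players have the same tolerance, Corollary~\ref{cor:threshold} identifies the threshold only asymptotically, as $\OPT$ tends to $1$. The full trade-off for a large receiver's tolerance remains open.

\appendix
\section{Proof of Theorem~\ref{thm:four}}
\label{app:four}
The notation in this appendix is independent of Section~\ref{sub:reduction}. We reduce from the NP-complete problem Exact Cover by 3-Sets~\cite{GJ}: given triples $T_1,\dots,T_k\subseteq\{1,\dots,q\}$, decide whether some of them partition $\{1,\dots,q\}$. We assume $k\ge1$ and $q\ge3$.

\subsection{Exact Covers as Chains of Lines}
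Let $p_1,\dots,p_q$ be the first $q$ primes, and set $N=2(k+q)$ and $L=N+1$. For $1\le i<N$, define
\[
(\rho_i^-,\rho_i^+)=
\begin{cases}
\bigl(1/\prod_{h\in T_j}p_h,\ 1\bigr)&\text{if }i=2j-1,\ 1\le j\le k,\\
(p_h,p_h)&\text{if }i=2(k+h)-1,\ 1\le h\le q,\\
(1,1)&\text{if $i$ is even}.
\end{cases}
\]
Let $z_i^\pm=i+\rho_i^\pm/(1+\rho_i^\pm)$, so that $i<z_i^-\le z_i^+<i+1$. Let $y_j=-j(L-j)/2$ for $0\le j\le L$. This sequence satisfies $y_{j-1}-2y_j+y_{j+1}=1$.

A \emph{chain} is a sequence of affine functions $f_1,\dots,f_N:\mathbb{R}\to\mathbb{R}$ such that:
\begin{itemize}
\item $f_i(i)=y_i$ for all $i$, $f_1(0)=y_0$, and $f_N(L)=y_L$;
\item for each $i<N$, the functions $f_i$ and $f_{i+1}$ agree at some point $z_i\in\{z_i^-,z_i^+\}$.
\end{itemize}

\begin{lemma}\label{lem:chain}
A chain exists if and only if an exact cover exists. In every chain the slopes are non-decreasing, and $f_i(j)\le y_j$ for all $1\le i\le N$ and $j\in\{0,\dots,L\}$.
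\end{lemma}

\begin{proof}
An affine $f_i$ with $f_i(i)=y_i$ is determined by the number $a_i=y_{i+1}-f_i(i+1)$, and it satisfies $y_{i-1}-f_i(i-1)=1-a_i$. The two end conditions therefore read $a_1=1$ and $a_N=0$. The function $f_i-f_{i+1}$ equals $1-a_{i+1}$ at $i$ and $-a_i$ at $i+1$. So it vanishes at $i+\rho/(1+\rho)$ exactly when $a_{i+1}=1-\rho a_i$.

Thus chains correspond to choices $\rho_i\in\{\rho_i^-,\rho_i^+\}$ for which the recursion $a_1=1$, $a_{i+1}=1-\rho_ia_i$ ends at $a_N=0$. Put $P_j=\rho_1\rho_3\cdots\rho_{2j-1}$. By induction, $a_{2j}=1-P_j$ and $a_{2j+1}=P_j$. Hence $a_N=0$ means $P_{k+q}=1$. By unique factorization, this holds exactly when the triples $T_j$ with $\rho_{2j-1}\ne1$ form an exact cover.

In that case $P_j$ first weakly decreases from $1$ and then increases to $1$, so all $a_i$ lie in $[0,1]$. The slope of $f_i$ then lies between $y_i-y_{i-1}$ and $y_{i+1}-y_i$. Both remaining claims follow from the convexity of the sequence $y$.
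\end{proof}

\subsection{Constructing the Game}
The actions are $0,1,2,3$. We write a lottery as $x=(x_1,x_2,x_3)$, with the remaining probability on action $0$, and we put
\[
g_x(z)=z\,x_2+(L-z)\,x_3 .
\]
Before normalization, the utilities in state $\omega$ are linear forms in $x$: the form $v_\omega$ for the sender and $r_\omega$ for the receiver. The table lists the states, the forms $v_\omega$, and correction terms $e_\omega$.

\begin{center}
\begin{tabular}{lll}
\toprule
State $\omega$ & $v_\omega(x)$ & $e_\omega(x)$\\
\midrule
$Z$ & $x_2+x_3$ & $0$\\
$O$ & $x_2+x_3$ & $-x_1$\\
$B_j$, \ $0\le j\le L$ & $g_x(j)-y_jx_1$ & $0$\\
$H_i^\pm$, \ $1\le i<N$ & $g_x(z_i^\pm)+L^2x_1$ & $0$\\
$C_i$, \ $1\le i\le N$ & $x_1$ & $2x_1-\one[i=1]\,x_2-\one[i=N]\,x_3$\\
$D_i$, \ $1\le i<N$ & $x_1$ & $-x_1$\\
$F$ & $x_1$ & $-Lx_1$\\
\bottomrule
\end{tabular}
\end{center}

We place the following directed \emph{links} between states, for all indices in range:
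\begin{gather*}
B_j\to O,\qquad B_i\to C_i,\qquad B_0\to C_1,\qquad B_L\to C_N,\\
H_i^-\to C_i,\qquad H_i^-\to D_i,\qquad H_i^+\to D_i,\qquad H_i^+\to C_{i+1}.
\end{gather*}
With $\deg(\omega)$ denoting the number of links leaving $\omega$, the receiver's utility is
\[
r_\omega=\sum_{\omega'\to\omega}v_{\omega'}-\deg(\omega)\,v_\omega+e_\omega .
\]
The state $Z$ has prior $1-\eps$, and the other states share $\eps$ equally. Since $r_Z=0$, the receiver's best responses after $\sigma$ are the lotteries that maximize
\[
R_\sigma=\sum_\omega\pi(\sigma\mid\omega)\,r_\omega .
\]

All coefficients of $v_\omega$ are non-negative. We divide each $v_\omega$ by its largest coefficient, and apply one increasing affine map to all of the receiver's utilities. This brings the utilities into $[0,1]$ without changing the equilibria. Action $0$ still gives the sender $0$ in every state, and $v_Z$ is unchanged. The construction takes polynomial time. Below we work with the unnormalized forms.

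\subsection{An Equilibrium of Positive Value Yields a Chain}
Fix an equilibrium. Let $\bar x^\omega=\sum_\sigma\pi(\sigma\mid\omega)x^\sigma$ and $\lambda=\max_\sigma x_1^\sigma$. The states $C_i$, $D_i$ and $F$ send only signals with $x_1^\sigma=\lambda$. Their $x_1$-corrections therefore cancel in the following sum, because $2N-(N-1)-L=0$:
\[
\sum_\sigma R_\sigma(x^\sigma)=\sum_\omega r_\omega(\bar x^\omega)
=-\sum_{\omega\to\omega'}\bigl[v_\omega(\bar x^\omega)-v_\omega(\bar x^{\omega'})\bigr]-\bar x^O_1-\bar x^{C_1}_2-\bar x^{C_N}_3 .
\]
Each bracket is non-negative, because the sender best responds. Each $R_\sigma(x^\sigma)$ is non-negative, because action $0$ is available. So all the terms vanish, and we obtain three facts.
\begin{enumerate}
\item[(i)] If $\omega\to\omega'$, then every signal sent by $\omega'$ is optimal for $\omega$.
\item[(ii)] The signals of $O$ have $x_1=0$, those of $C_1$ have $x_2=0$, and those of $C_N$ have $x_3=0$.
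\item[(iii)] All coefficients of $R_\sigma$ are non-positive, and the coefficient of $x_a$ is zero if $x_a^\sigma>0$.
\end{enumerate}
Let $x^O$ be the lottery of some signal sent by $O$. By (i), it is optimal for every $B_j$.

\medskip\noindent\textbf{The case $\lambda=0$.} Let $x$ be the lottery of a signal of $C_1$. Both $x$ and $x^O$ are optimal for $B_0$ and $B_1$, so $g_x$ and $g_{x^O}$ agree at $0$ and $1$. Hence $x^O=x$, and $x_2^O=0$ by (ii). The same argument with $C_N$, $B_N$ and $B_L$ gives $x^O_3=0$. Since $x^O$ maximizes $x_2+x_3$ among all signals, only action $0$ is ever played, and $U_S=0$.

\medskip\noindent\textbf{The case $\lambda>0$.} Call a signal \emph{active} if $x_1^\sigma=\lambda$. For an active $\sigma$, define the affine function $\varphi_\sigma=(g_{x^\sigma}-g_{x^O})/\lambda$. Let $\Phi$ be the maximum of these functions, which is convex.

For $B_j$, the gain from an active $\sigma$ over $x^O$ is $\lambda(\varphi_\sigma(j)-y_j)$. So $\Phi(j)\le y_j$, and if an active $\sigma$ is optimal for $B_j$ then $\varphi_\sigma(j)=\Phi(j)=y_j$. Similarly, if an active $\sigma$ is optimal for $H_i^\pm$ then $\varphi_\sigma(z_i^\pm)=\Phi(z_i^\pm)$.

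Let $f_i=\varphi_\sigma$ for some signal $\sigma$ of $C_i$. By (i), the $f_i$ satisfy the first condition of a chain. Moreover, for $i<N$, the function $f_i$ equals $\Phi$ at $i$ and $z_i^-$, and $f_{i+1}$ equals $\Phi$ at $z_i^+$ and $i+1$.

To check the second condition, fix $i<N$ and a signal $\sigma$ of $D_i$. By (i), $\varphi_\sigma$ equals $\Phi$ at $z_i^-$ and $z_i^+$. We claim that $\sigma$ is optimal for some $B_j$.

Evaluate the linear forms at $\zeta=(-1,L,L)$. Since $x_1^\sigma>0$, fact (iii) gives $R_\sigma(\zeta)\le0$. Since $g_\zeta\equiv L^2$, the sender's form vanishes at $\zeta$ in every $H$-state. Consequently $r_\omega(\zeta)$ equals $0$ for $Z$ and the $H$-states, $1$ for the $D$-states, and $L$ for $F$. The state $D_i$ sends $\sigma$, and by (ii) the state $O$ does not. So $R_\sigma(\zeta)\le0$ forces some $B_j$ or $C_j$ to send $\sigma$. In both cases $\sigma$ is optimal for $B_j$, as claimed.

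Thus $\varphi_\sigma(j)=\Phi(j)$. An affine minorant of a convex function that touches it at two points coincides with it between them.
\begin{itemize}
\item If $j\le i$, then $\varphi_\sigma=\Phi$ on $[i,z_i^+]$. So $f_i=\varphi_\sigma$, as they agree at $i$ and $z_i^-$. Hence $f_i$ and $f_{i+1}$ agree at $z_i^+$.
\item If $j\ge i+1$, then $\varphi_\sigma=\Phi$ on $[z_i^-,i+1]$. So $f_{i+1}=\varphi_\sigma$, and $f_i$ and $f_{i+1}$ agree at $z_i^-$.
\end{itemize}
The $f_i$ therefore form a chain. By Lemma~\ref{lem:chain}, if there is no exact cover then $\lambda=0$ in every equilibrium, and $\OPT=0$.

\subsection{A Chain Yields an Equilibrium of High Value}
Suppose that an exact cover exists. Take a chain with meeting points $z_1<\dots<z_{N-1}$, and put $z_0=0$ and $z_N=L$. By Lemma~\ref{lem:chain}, $f_{i+1}-f_i$ is non-decreasing, and it vanishes at $z_i$. So $f_i$ is a largest function of the chain on $[z_{i-1},z_i]$. Also,
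\[
f_i(0)\ge f_N(0)=-NL/2,\qquad f_i(L)\ge f_1(L)=-NL/2,
\]
and both $f_i(0)$ and $f_i(L)$ are at most $y_0=y_L=0$.

\medskip\noindent\textbf{The receiver's strategy.} The signals are $0,1,\dots,N$, with lotteries
\[
x^0=\Bigl(0,\tfrac12,\tfrac12\Bigr),\qquad
x^i=\Bigl(\frac1N,\ \frac12+\frac{f_i(L)}{NL},\ \frac12+\frac{f_i(0)}{NL}\Bigr)\quad(1\le i\le N).
\]
The coordinates are non-negative, and $x^1_2=x^N_3=0$. They sum to at most $1$, because
\[
f_i(0)+f_i(L)=f_i(2)+f_i(L-2)\le2y_2=-2(L-2)\le-L .
\]
Note that $g_{x^0}\equiv L/2$ and $g_{x^i}=L/2+f_i/N$.

\medskip\noindent\textbf{The sender's strategy.}
\begin{itemize}
\item $Z$ and $O$ send $0$, and $C_i$ sends $i$.
\item $D_i$ sends $i$ if $z_i=z_i^+$, and $i+1$ otherwise. Let $n_i\le2$ be the number of $D$-states that send $i$.
\item $F$ sends $i\ge1$ with probability $(2-n_i)/L$. These probabilities sum to $(2N-(N-1))/L=1$.
\item Each $B$-state and $H$-state picks one of its outgoing links uniformly at random, and sends the signal of the state at the other end.
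\end{itemize}

\noindent\textbf{The sender best responds.} The states $Z$ and $O$ get $1$, which is the maximum possible. The states $C_i$, $D_i$ and $F$ get $1/N$, which is the largest available value of $x_1$.

The state $B_j$ gets $L/2$ from signal $0$ and $L/2+(f_i(j)-y_j)/N\le L/2$ from signal $i\ge1$. Equality holds for the signals it sends.

An $H$-state with position $z$ gets $L/2$ from signal $0$ and $L/2+(f_i(z)+L^2)/N\ge L/2$ from signal $i\ge1$. It sends only signals $i$ with $z\in[z_{i-1},z_i]$, and these maximize $f_i(z)$.

\medskip\noindent\textbf{The receiver best responds.} A link $\omega\to\omega'$ contributes $v_\omega$ through $r_{\omega'}$ to the signal of $\omega'$. The state $\omega$ follows this link with probability $1/\deg(\omega)$, and so contributes $-v_\omega$ to the same signal. Only the corrections remain, so $R_0=-x_1$ and, for $i\ge1$,
\[
R_i=\bigl(2-n_i-(2-n_i)\bigr)x_1-\one[i=1]\,x_2-\one[i=N]\,x_3 .
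\]
Each of these forms is non-positive on all lotteries and vanishes at the lottery played.

The profile is therefore an equilibrium. The sender gets $1$ in the state $Z$, so $\OPT\ge1-\eps$. This completes the proof of Theorem~\ref{thm:four}.\qed

\end{document}
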